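\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
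\newcommand{\dv}{\operatorname{div}}

\title{The Symmetry-Breaking Threshold for\\ Singular $Q$-curvature Equations in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider normal solutions of
\[
(-\Delta)^{n/2}u=(n-1)!\,|x|^{n\gamma}e^{nu}\quad\text{in }\R^n,\qquad\gamma>0.
\]
They were known to be radial for small $\gamma$, and nonradial ones were known to bifurcate at a sequence of values of $\gamma$ larger than $n-2$. We first construct a nonradial normal solution for every $\gamma>1$ and $n\ge3$, apart from one value of $\gamma$ in each of the dimensions $3$ and $4$. We then prove that, for $n\ge7$ and $0<\gamma\le1$, all normal solutions are radial. Hence, for $n\ge7$, a nonradial normal solution exists if and only if $\gamma>1$.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $n\ge3$ and $\gamma>0$. This paper concerns the equation
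\begin{equation}\label{eq:main}
(-\Delta)^{n/2}u=(n-1)!\,|x|^{n\gamma}e^{nu}\quad\text{in }\R^n,\qquad\int_{\R^n}|x|^{n\gamma}e^{nu}\dd x<\infty,
\end{equation}
and its \emph{normal} solutions, namely those satisfying
\begin{equation}\label{eq:normal}
u(x)=c+\frac2{|\Sph^n|}\int_{\R^n}\log\frac{1+|y|}{|x-y|}\,|y|^{n\gamma}e^{nu(y)}\dd y
\end{equation}
for a constant $c$. We set
\[
\alpha:=1+\gamma,\qquad N:=n\alpha .
\]
A normal solution defines a metric $|x|^{2\gamma}e^{2u}|\mathrm dx|^2$ of constant $Q$-curvature on the sphere, with conical points at $0$ and $\infty$.

In the plane, Prajapat--Tarantello \cite{PT} found all solutions, and nonradial ones occur exactly at integer $\gamma$. For $n\ge3$, Hyder--Mancini--Martinazzi \cite{HMM} showed that normal solutions have mass $\alpha|\Sph^n|$ and that a radial one exists. For $n=4$ and negative $\gamma$, see \cite{AWZ,FM}. The closest work to ours is that of Li--Li--Wei--Yang.

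\begin{othertheorem}[{\cite[Theorems 1.1--1.5]{LLWY}}]\label{thm:A}
Let $n\ge3$ and $\gamma>0$.
\begin{enumerate}
\item[(i)] After a dilation, any normal solution satisfies $u(x)=u(x/|x|^2)-2\alpha\log|x|$.
\item[(ii)] The radial normal solution is unique up to dilation.
\item[(iii)] For each $k\ge2$, the radial solution degenerates in the spherical harmonics of degree $k$ at a single value $\alpha=\alpha_{n,k}$, and a local curve of nonradial normal solutions bifurcates there. The smallest of these values satisfies $n-1<\alpha_{n,2}<n-1+\frac2{n-2}$.
\item[(iv)] There is $\gamma_n>0$ such that all normal solutions are radial when $\gamma<\gamma_n$.
\end{enumerate}
\end{othertheorem}

The number $\gamma_n$ comes from a compactness argument and is not explicit, and the curves in (iii) are local. Theorem \ref{thm:A} therefore does not locate the loss of symmetry. Our first result shows that it happens no later than $\gamma=1$, which in high dimensions is far below the first bifurcation.

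\begin{theorem}\label{thm:nonradial}
Let $n\ge3$ and $\gamma>1$. If $n\in\{3,4\}$, assume that $\alpha\ne\alpha_{n,2}$. Then \eqref{eq:main} has a nonradial normal solution. It is invariant under $O(1)\times O(n-1)$ when $\alpha\ne\alpha_{n,2}$, and under $O(2)\times O(n-2)$ when $\alpha=\alpha_{n,2}$.
\end{theorem}

For $\alpha\ge\alpha_{n,2}$ we lower a free energy inside a class of functions that cannot concentrate. For $2<\alpha<\alpha_{n,2}$ there is no unstable direction to follow, and we use a fixed point index instead.

A similar question arises for the critical H\'enon equation. There, Gladiali--Grossi--Neves \cite{GGN} found the bifurcation values, and Jiang--Xiong \cite{JX} showed that certain branches leave them. Le \cite{Le} then obtained nonradial solutions for every exponent beyond the first bifurcation value, by minimizing over functions that increase toward the equator. We borrow this cone from \cite{Le} for the range $\alpha>\alpha_{n,2}$, as well as the idea of proving its invariance with a rotation field on a quadrant.

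Our main result is the matching symmetry theorem.

\begin{theorem}\label{thm:radial}
Let $n\ge7$ and $0<\gamma\le1$. Then all normal solutions of \eqref{eq:main} are radial. In particular, there is exactly one up to dilation.
\end{theorem}

\begin{corollary}
Let $n\ge7$ and $\gamma>0$. Equation \eqref{eq:main} has a nonradial normal solution if and only if $\gamma>1$.
\end{corollary}

Thus the optimal constant in Theorem \ref{thm:A}(iv) is $\gamma_n=1$ for $n\ge7$. The endpoint is rigid, whereas in the plane it carries nonradial solutions.

\begin{remark}
We expect Theorem \ref{thm:radial} to hold for $3\le n\le6$ as well, but we have not proved this. In those dimensions our results only give $\gamma_n\le1$. We also do not know whether nonradial solutions exist at the two values excluded in Theorem \ref{thm:nonradial}.
\end{remark}

The plan of the proof of Theorem \ref{thm:radial} comes from the work of Gui--Hu--Li--Wei--Xie--Ye \cite{GHLWXY} on the Chang--Yang problem on the round sphere, which builds on Gui--Li--Wei--Ye \cite{GLWY}. One bounds directional moments by the Cauchy--Schwarz inequality, deduces a pointwise bound on the density, and compares it with a spectral gap. In those papers the expected solution is constant and the center of mass vanishes. Here the radial solution is not explicit, and the balancing condition carries an unbounded weight. We deal with this by three new estimates: an identity for a cubic vector field that rules out concentration precisely for $\gamma\le1$, a decay estimate along each ray from the origin, and a form of the Cauchy--Schwarz step adapted to the weight.

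Section \ref{sec:prelim} contains the cylindrical formulation and the facts taken from \cite{LLWY}. Theorem \ref{thm:nonradial} is proved in Section \ref{sec:nonradial}. Section \ref{sec:apriori} gives the a priori estimates, and Section \ref{sec:radial} completes the proof of Theorem \ref{thm:radial}.

\section{Preliminaries}\label{sec:prelim}
We write $x=e^t\omega$ and equip $\R\times\Sph^{n-1}$ with the measure $\mathrm dt\dd\sigma$, where $\sigma$ is the uniform probability measure. For two points $(t,\omega)$ and $(t',\eta)$, put
\[
D=\cosh(t-t'),\qquad s=\omega\cdot\eta,\qquad G=-\log(D-s).
\]
Given a probability density $p$, the symbol $\E$ denotes expectation when both points are drawn independently from $p$, and $\E'$ denotes expectation in the second point only. The potential of $p$ is
\[
U(t,\omega)=\E'\log(D-s).
\]

\subsection{The logarithmic kernel}
On spherical harmonics of degree $k\ge1$, the kernel $G$ acts as multiplication by a function $G_k(t-t')$. We have $G=-\log D+\sum_{j\ge1}s^j/(jD^j)$, and each $s^j$ is a positive semidefinite kernel. Hence
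\begin{equation}\label{eq:Gk}
G_k(\tau)=\sum_{j\ge1}a_{k,j}\sech^j\tau,\quad a_{k,j}\ge0,\qquad G_k(0)=\frac{(n-2)!\,(k-1)!}{(n+k-2)!}.
\end{equation}
The value at $0$ is the Funk--Hecke eigenvalue of $-\log(1-s)$; see \cite[Lemma 3.2]{GLWY}. We also need the Beta integrals
\begin{equation}\label{eq:beta}
\int s^{2j}\dd\sigma(\eta)=\frac{1\cdot3\cdots(2j-1)}{n(n+2)\cdots(n+2j-2)},\qquad
\int\frac{s^2}{1-s}\dd\sigma(\eta)=\frac1{n-3}\quad(n\ge4).
\end{equation}

\subsection{Fundamental properties of normal solutions}
To a normal solution $u$ we attach the probability density $p$ proportional to $|x|^Ne^{nu(x)}$. Since $2\log|e^t\omega-e^{t'}\eta|=t+t'+\log2(D-s)$, equation \eqref{eq:normal} becomes
\begin{equation}\label{eq:p}
\log p=-NU+\mathrm{const},\qquad p\le Ce^{-N|t|}.
\end{equation}
Conversely, if $p$ solves \eqref{eq:p}, then $u=\frac1n\log p-\alpha t+c$ is a normal solution when $c$ is chosen to give mass $\alpha|\Sph^n|$. We use the following results of \cite{LLWY}, written in our notation.

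\begin{enumerate}
\item[(P1)] After a translation in $t$, the density $p$ is even in $t$ and nonincreasing in $|t|$, and
\begin{equation}\label{eq:balance}
\E[e^{t}\omega]=\E[e^{-t}\omega]=0 .
\end{equation}
See Theorem 1.1, Lemma 2.2 and Corollary 3.1 there. The monotonicity is the moving plane inequality established in the proof of Theorem 1.1.
\item[(P2)] There is exactly one radial solution $p_\alpha$ of \eqref{eq:p} that is even in $t$. If $\phi(t)$ is bounded and even, and $\phi-N\int G\,\phi p_\alpha$ is constant, then $\phi=0$. See Theorem 1.2 there.
\item[(P3)] For $k\ge2$, let $\mu_k(\alpha)$ be the largest eigenvalue of $\psi\mapsto NG_k*(\psi p_\alpha)$ on $L^2(p_\alpha\mathrm dt)$. It has a positive even eigenfunction. It is strictly increasing in $\alpha$ and strictly decreasing in $k$, and $\mu_2(\alpha_{n,2})=1$. See Section 5 there; this operator is unitarily equivalent to the Birman--Schwinger operator of that section.
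\end{enumerate}

Suppose that a probability density $p\le Ce^{-N|t|}$ satisfies $\log p=-NU+q+\mathrm{const}$, where $q$ is smooth with bounded gradient. Let $\xi$ be a smooth vector field with $|\xi|+|\dv\xi|\le Ce^{2|t|}$, and let $\xi'$ be the same field acting on the second point. Then
\begin{equation}\label{eq:stein}
\E[\dv\xi+\xi q]=\frac N2\,\E\Big[\frac{(\xi+\xi')(D-s)}{D-s}\Big].
\end{equation}
Indeed, $|\nabla G|^2=(D+s)/(D-s)$, so $U$ is $C^1$ with bounded gradient. Formula \eqref{eq:stein} follows from $\int\dv(p\xi)=0$ by symmetrizing in the two points.

\begin{lemma}\label{lem:Ut}
Let $p\le Ce^{-N|t|}$ be a probability density that is even in $t$ and nonincreasing in $|t|$. Then $\partial_tU\ge0$ for $t>0$. If \eqref{eq:balance} also holds, then
\[
\partial_tU\ge\frac{(\E\cosh t')^2}{\E\cosh2t'}\,\tanh t\qquad(t>0).
\]
\end{lemma}
\begin{proof}
Write $p$ as a superposition of the uniform measures on the segments $(-L,L)\times\{\eta\}$, with a positive mixing measure $\pi(\mathrm dL,\mathrm d\eta)$, each segment having mass $2L$. Then
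\[
\partial_tU=\int\log\frac{\cosh(t+L)-s}{\cosh(t-L)-s}\dd\pi
=\int2\operatorname{artanh}\frac{\sinh t\sinh L}{\cosh t\cosh L-s}\dd\pi
\ge\sinh t\int\frac{2\sinh L\dd\pi}{\cosh t\cosh L-s}.
\]
Under the measure $2\sinh L\dd\pi$, the functions $1$, $\cosh L$ and $s$ have integrals $\E\cosh t'$, $\E\cosh2t'$ and $\omega\cdot\E[\eta\cosh t']$. The last one vanishes under \eqref{eq:balance}, and Jensen's inequality gives the claim.
\end{proof}

\section{Nonradial solutions: a global construction}\label{sec:nonradial}
In this section $n\ge3$. We recast \eqref{eq:p} as a fixed point problem on $\Sph^n$, and then treat the two sides of $\alpha_{n,2}$ separately.

\subsection{A compact map and its invariant cones}
Let $\zeta=(\omega\sech t,\tanh t)\in\Sph^n$. Then $D-s=\cosh t\cosh t'\,(1-\zeta\cdot\zeta')$, and $\mathrm d\zeta=\sech^nt\dd t\dd\sigma$ is a multiple of surface measure. Let $C_e$ be the space of continuous functions on $\Sph^n$ that are even in $t$. For $w\in C_e$, define
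\[
p_w=Z_w^{-1}e^{Nw}\sech^Nt,\qquad \cT w=-\E'\log(1-\zeta\cdot\zeta')=\log\cosh t-U+\E\log\cosh t',
\]
where $Z_w$ normalizes the mass, and $U$ and the expectations refer to $p_w$. Since $N>n$, the measure $p_w\dd t\dd\sigma$ has bounded density with respect to $\mathrm d\zeta$. So $\cT$ is a $C^1$ map of $C_e$ that sends bounded sets to bounded sets of Lipschitz functions. Its fixed points give solutions of \eqref{eq:p}. By (P2), it has exactly one radial fixed point $w_\alpha$.

We use four closed cones in $C_e$. The cone $\cA_0$ consists of the radial functions. The cones $\cA_+$ and $\cA_-$ consist of the functions of $(t,|\omega_1|)$ that are nondecreasing, respectively nonincreasing, in $|\omega_1|$. For $n\ge4$, the cone $\cA_2$ consists of the $O(2)\times O(n-2)$-invariant functions.

\begin{lemma}\label{lem:cones}
The map $\cT$ sends each of these cones into itself.
\end{lemma}
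\begin{proof}
Only the monotonicity needs proof. Fix $t\ne t'$ and let $f(\eta_1)$ be even and nondecreasing in $|\eta_1|$. By approximation we may take $f\in C^1$. Put $\Psi(\omega_1)=\int Gf\dd\sigma(\eta)$. Applying the rotation field $\omega_2\partial_1-\omega_1\partial_2$ and folding the integral onto a quadrant, we get
\[
\omega_2\Psi'(\omega_1)=\int_{\eta_1,\eta_2>0}\log\frac{A^2-(\omega_1\eta_1-\omega_2\eta_2)^2}{A^2-(\omega_1\eta_1+\omega_2\eta_2)^2}\;\eta_2f'(\eta_1)\dd\sigma(\eta),
\]
where $A=D-\sum_{i\ge3}\omega_i\eta_i$. This is nonnegative for $\omega_1,\omega_2>0$. Apply this to $f=\pm p_w(t',\cdot)$ and integrate in $t'$.
\end{proof}

\subsection{The case $\alpha\ge\alpha_{n,2}$}
The quadratic form $\cE(f)=-\iint\log(1-\zeta\cdot\zeta')\,f f'$ is nonnegative, as one sees by expanding the logarithm. The free energy is
\[
\cF(p)=\int p\log p+\frac N2\E U=\int p\log(p\cosh^Nt)-\frac N2\cE(p).
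\]

\begin{lemma}\label{lem:descent}
Let $\cA$ be one of $\cA_0,\cA_-,\cA_2$, and let $w_0\in\cA$. Then $\cT$ has a fixed point $w\in\cA$ with $\cF(p_w)\le\cF(p_{w_0})$.
\end{lemma}
\begin{proof}
We first claim that $\E'[\log(1-s)\mid t']\ge-C$ uniformly over $w\in\cA$. The function $\log|\cdot|$ is subharmonic in $\R^k$ for $k\ge2$. Hence the average of $\log|\omega-\eta|$ over the rotations of a block of $k\ge2$ coordinates of $\eta$ is at least the logarithm of the norm of that block. For $\cA_2$, one of the two blocks has norm at least $2^{-1/2}$. For $\cA_-\supset\cA_0$, monotonicity gives $\E'[\log(1-\eta_1^2)\mid t']\ge\int\log(1-\eta_1^2)\dd\sigma$. This proves the claim.

Since $D-s\ge\frac12D(1-s)$ and $\E'|t-t'|\ge|t|$, we obtain $U\ge|t|-C$. Also $\int p\log p\ge-\E|t|-\log2$, by comparison with the density $\frac12e^{-|t|}$. Therefore
\begin{equation}\label{eq:coercive}
-\log2\le\cT w\le\E|t|+C,\qquad\cF(p_w)\ge\Big(\frac N2-1\Big)\E|t|-C .
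\end{equation}
Now we use the standard convex--concave iteration $w_{j+1}=\cT w_j$. With $p_j=p_{w_j}$, direct substitution gives
\[
\cF(p_j)-\cF(p_{j+1})=\int p_j\log\frac{p_j}{p_{j+1}}+\frac N2\cE(p_j-p_{j+1})\ge\int p_j\log\frac{p_j}{p_{j+1}}\ge0 .
\]
By \eqref{eq:coercive}, the sequence $(w_j)$ is bounded, hence precompact, and the relative entropies on the right tend to zero. Any limit point $\tilde w$ thus satisfies $p_{\tilde w}=p_{\cT\tilde w}$. We take $w=\cT\tilde w$.
\end{proof}

If $\phi\in C_e$ and $\int\phi p_\alpha=0$, then $p_\alpha(1+\varepsilon\phi)=p_w$ with $w=w_\alpha+N^{-1}\log(1+\varepsilon\phi)$, and
\begin{equation}\label{eq:expansion}
\cF(p_w)-\cF(p_\alpha)=\frac{\varepsilon^2}2\Big(\int\phi^2p_\alpha-N\cE(\phi p_\alpha)\Big)-\frac{\varepsilon^3}6\int\phi^3p_\alpha+O(\varepsilon^4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nonradial} for $\alpha\ge\alpha_{n,2}$]
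Let $\psi>0$ be the eigenfunction of $\mu_2(\alpha)$. It is continuous and vanishes at infinity. For $\phi=\psi Y$ with $Y$ a harmonic of degree two, the bracket in \eqref{eq:expansion} equals $(1-\mu_2(\alpha))\int\phi^2p_\alpha$.

If $\alpha>\alpha_{n,2}$, the bracket is negative, and we take $Y=\frac1n-\omega_1^2$ and $\cA=\cA_-$. If $\alpha=\alpha_{n,2}$ and $n\ge5$, the bracket vanishes, and we take $Y=\omega_1^2+\omega_2^2-\frac2n$ and $\cA=\cA_2$. Then $\int Y^3\dd\sigma>0$, because the Beta distribution with parameters $1$ and $\frac{n-2}2>1$ has positive skewness.

In both cases, a small $\varepsilon>0$ gives $w_0\in\cA$ with $\cF(p_{w_0})<\cF(p_\alpha)$. The fixed point of Lemma \ref{lem:descent} then differs from $w_\alpha$, so it is nonradial.
\end{proof}

\subsection{The case $2<\alpha<\alpha_{n,2}$}
Let $\cK$ be the closed convex set of $w\in\cA_+$ for which $w-\log\cosh t$ is nonincreasing in $|t|$. It contains $w_\alpha$. By Lemmas \ref{lem:Ut} and \ref{lem:cones}, the map $w\mapsto\cT w+\lambda\zeta_1^2$ sends $\cK$ into itself for every $\lambda\ge0$.

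\begin{proposition}\label{prop:compact}
If $\alpha>2$, the set of $(\lambda,w)\in[0,\infty)\times\cK$ with $w=\cT w+\lambda\zeta_1^2$ is bounded.
\end{proposition}
\begin{proof}
\textbf{Step 1: two identities.} We apply \eqref{eq:stein} to $p_w$, with $q=N\lambda\zeta_1^2$. For $\xi=t\partial_t$ we have $\xi q\le0$, so with $\tau=t-t'$,
\[
1\ge\frac N2\E\frac{\tau\sinh\tau}{D-s}\ge\frac N2\E\Big[\tau\tanh\frac\tau2\Big]\ge\frac N2(\E|t|-1).
\]
Hence $\E|t|\le2$. Next take $\xi=\omega_1\nabla_\omega\omega_1-\omega_1^2\tanh t\,\partial_t$, which is the gradient of $\frac12\zeta_1^2$ on $\Sph^n$. Then
\[
\dv\xi=1-n\omega_1^2-\zeta_1^2,\qquad\xi(\zeta_1^2)=2\zeta_1^2(1-\zeta_1^2),\qquad
\frac{(\xi+\xi')(D-s)}{D-s}=\frac{2(\zeta_1-\zeta_1')^2}{|\zeta-\zeta'|^2}-\omega_1^2-\eta_1^2 .
\]
The law of $\zeta'$ is invariant under $\zeta'\mapsto-\zeta'$, and $\zeta-\zeta'\perp\zeta+\zeta'$. So the last fraction has expectation at most $1$. Since $\omega_1^2\ge\zeta_1^2$, we get
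\begin{equation}\label{eq:virial}
(N-n)\,\E\zeta_1^2+2N\lambda\,\E[\zeta_1^2(1-\zeta_1^2)]\le\frac N2,\qquad\text{and so}\qquad\E\zeta_1^2\le\frac{\alpha}{2(\alpha-1)}<1 .
\end{equation}

\textbf{Step 2: the bound on $\lambda$.} Take a sequence of solutions $(\lambda_j,w_j)$ whose measures converge weakly on $\Sph^n$ to $\nu$. Let $\mathbf e=(1,0,\dots,0)\in\Sph^n$. The bound $\E|t|\le2$ shows that $\nu$ has no mass at $t=\pm\infty$. The two monotonicity properties then show that $\nu\{\zeta_1=0\}=0$ and that $\nu$ has no atoms outside $\{\pm\mathbf e\}$. By \eqref{eq:virial}, $\nu$ is not carried by $\{\pm\mathbf e\}$. If $\lambda_j\to\infty$, then \eqref{eq:virial} forces $\nu$ to be carried by $\{\zeta_1=0\}\cup\{\pm\mathbf e\}$, which is impossible. Thus $(\lambda_j)$ is bounded.

\textbf{Step 3: the bound on $w$.} We use the estimate of Brezis--Merle \cite{BM}. If $\nu\{\zeta\}=a$, $r\ge1$ and $2Nra<n$, then Jensen's inequality bounds $e^{N\cT w_j}$ in $L^r$ of a neighborhood of $\zeta$. In particular $e^{Nw_j}$ is bounded in $L^2_{\rm loc}(\Sph^n\setminus\{\pm\mathbf e\})$. Since $\nu$ is not carried by $\{\pm\mathbf e\}$, the constants $Z_{w_j}$ are bounded above. They are bounded below because $w_j\ge-\log2$.

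Let $a=\nu\{\mathbf e\}=\nu\{-\mathbf e\}$. We have $\liminf_jw_j\ge-a\log(1-\zeta_1)-\log2$, so Fatou's lemma shows that $(1-\zeta_1)^{-Na}$ is integrable near $\mathbf e$. Hence $2Na<n$, and the estimate above applies at $\pm\mathbf e$ with some $r>1$. The densities are therefore bounded in $L^r(\Sph^n)$, and H\"older's inequality bounds $w_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonradial} for $2<\alpha<\alpha_{n,2}$]
We use the fixed point index of compact maps of $\cK$; see \cite[Theorem 11.1]{Amann}. By Proposition \ref{prop:compact} and homotopy in $\lambda$, the index of $\cT$ on a large ball is $0$. It suffices to show that $w_\alpha$ is an isolated fixed point of index $1$.

Consider $\mathcal L=D\cT(w_\alpha)$ on the functions in $C_e$ that depend only on $(t,|\omega_1|)$. Suppose $\mathcal L\phi=\mu\phi$ with $\mu\ne0$ and $\phi\ne0$, and put $\tilde\phi=\phi-\int\phi p_\alpha$. Then $\tilde\phi\neq0$ and
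\[
\mu\int|\tilde\phi|^2p_\alpha=N\cE(\tilde\phi p_\alpha),
\]
so $\mu$ is real and nonnegative. We may assume that $\phi$ is real and has a single angular degree $k$, which is even. If $k\ge2$, then $\mu\le\mu_2(\alpha)<1$ by (P3). If $k=0$, Lemma \ref{lem:descent} shows that $w_\alpha$ minimizes $\cF(p_w)$ over $\cA_0$. So $\mu\le1$ by \eqref{eq:expansion}, and $\mu\ne1$ by (P2).

Hence $I-\theta\mathcal L$ is invertible for $0\le\theta\le1$. The maps $w\mapsto w_\alpha+\theta(\cT w-w_\alpha)$ preserve $\cK$ and have no fixed point other than $w_\alpha$ in a small ball about $w_\alpha$. The local index is therefore that of a constant map, namely $1$. So $\cT$ has a second fixed point in $\cK$, and it is nonradial.
\end{proof}

\section{A priori estimates for $0<\gamma\le1$}\label{sec:apriori}
From now on $n\ge7$ and $n<N\le2n$, and $p$ is a solution of \eqref{eq:p} normalized as in (P1). Several inequalities below involve a function that is convex in $N$ on $[7,2n]$; we check them at $N=7$ and $N=2n$. We put
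\[
\beta_0=\sqrt{\frac{N-3}{N-4}},\qquad\delta=\frac1{4N-15},\qquad a=1-\frac3N .
\]
Since $4\sqrt{(N-3)(N-4)}\ge4N-15$,
\begin{equation}\label{eq:delta}
\frac{\beta_0-1}{\beta_0+1}\le\frac14\Big(\beta_0-\frac1{\beta_0}\Big)\le\delta .
\end{equation}

\subsection{A quadratic identity and decay along rays}
\begin{lemma}
For every symmetric matrix $B$, with $f=B\omega\cdot\omega$ and $f'=B\eta\cdot\eta$,
\begin{equation}\label{eq:quadratic}
\frac N2\,\E\Big[e^{t+t'}\,\frac{f+f'-2s\,B\omega\cdot\eta}{D-s}\Big]=\E\big[e^{2t}\big(\tr B+(N-n-2)f\big)\big].
\end{equation}
\end{lemma}
\begin{proof}
Take $\xi=e^{2t}\big(f\partial_t-(B\omega-f\omega)\big)$, which is a cubic vector field in $x$. Then $\dv\xi=e^{2t}((n+2)f-\tr B)$. Using $\pm e^{\pm\tau}\sinh\tau=e^{\pm\tau}\cosh\tau-1$, we find
\[
(\xi+\xi')(D-s)=\big(e^{2t}f+e^{2t'}f'+2e^{t+t'}B\omega\cdot\eta\big)(D-s)-e^{t+t'}\big(f+f'-2s\,B\omega\cdot\eta\big).
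\]
Insert this in \eqref{eq:stein} with $q=0$, and note that $\E[e^{t+t'}B\omega\cdot\eta]=0$ by \eqref{eq:balance}.
\end{proof}

Define $\beta(\omega)=\E[\cosh t\mid\omega]$, $r(\omega)=\E[\sinh^2t\mid\omega]$ and $b=\E\beta$.

\begin{proposition}\label{prop:decay}
For all $\omega$ and $\eta$,
\[
r(\omega)\le\frac1{N-4},\qquad1\le\beta(\omega)\le\beta_0,\qquad\E[(1-aD)^2\mid\omega,\eta]\le(1-a)^2 .
\]
\end{proposition}
\begin{proof}
Take $B=I$ in \eqref{eq:quadratic}. Since $D\ge1$, \eqref{eq:balance} gives
\[
(N-2)\,\E\cosh2t=N\,\E\Big[e^{t+t'}\frac{1-s^2}{D-s}\Big]\le N\,\E[e^{t+t'}(1+s)]=Nb^2 .
\]
By Lemma \ref{lem:Ut}, it follows that $-\partial_t\log p\ge(N-2)\tanh t$ for $t>0$. Let $\chi$ be odd, nonnegative for $t>0$, and such that $|\chi|+|\chi'|\le Ce^{2|t|}$. Integration by parts gives
\[
(N-2)\,\E[\chi\tanh t\mid\omega]\le\E[\chi'\mid\omega].
\]
The choice $\chi=\sinh t\cosh t$ yields $(N-4)r\le1$, and then $\beta^2\le1+r\le\beta_0^2$.

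Next let $X=\cosh t-1$ and $\chi=X\cosh t\tanh\frac t2$. Then
\[
\chi\tanh t=X^2,\qquad\chi'=2X^2+X+X\frac{1+X}{2+X}\le\frac94X^2+\frac32X .
\]
Thus $(4N-17)\E[X^2\mid\omega]\le6(\beta-1)$. Since $\sinh^2t=2X+X^2$, we get
\[
r\le2(\beta-1)\frac{4N-14}{4N-17}.
\]
Write $r'=r(\eta)$ and $\beta'=\beta(\eta)$. By evenness in $t$ and $t'$,
\[
\E[D^2-1\mid\omega,\eta]=r+r'+2rr'\le\frac{N-3}{N-4}(r+r'),\qquad\E[D-1\mid\omega,\eta]\ge(\beta-1)+(\beta'-1).
\]
The last assertion is equivalent to $a\,\E[D^2-1\mid\omega,\eta]\le2\,\E[D-1\mid\omega,\eta]$. It therefore follows from $(N-3)^2(4N-14)\le N(N-4)(4N-17)$. This reads $5N^2-52N+126\ge0$, which holds for $N\ge7$.
\end{proof}

\subsection{The second angular moment}
Let $m$ be the largest eigenvalue of $M=\E[\omega\otimes\omega]$. For a unit vector $v$, write $y=v\cdot\omega$ and $y'=v\cdot\eta$. Since $\E[\beta y]=0$, \eqref{eq:delta} gives
\begin{equation}\label{eq:mean}
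|\E y|=\Big|\E\Big[y\Big(1-\frac{2\beta}{1+\beta_0}\Big)\Big]\Big|\le\delta\sqrt m .
\end{equation}
The next lemma excludes concentration at two antipodal points. It is where the sign of $2n-N=n(1-\gamma)$ is decisive.

\begin{lemma}\label{lem:half}
We have $m<\frac12$.
\end{lemma}
\begin{proof}
Let $\hat\E$ denote expectation for the angular law reweighted by $\beta/b$. This law is centered, by \eqref{eq:balance}. Let $v$ be a top eigenvector of $\hat\E[\omega\otimes\omega]$, with eigenvalue $\hat m$. Then $m/b\le\hat m<1$. For $B=I-2v\otimes v$, identity \eqref{eq:quadratic} becomes
\[
N\,\E\Big[\frac{e^{t+t'}\Delta}{D-s}\Big]=\E\Big[e^{2t}\big((N-4)(1-y^2)+(2n-N)y^2\big)\Big],
\]
where $\Delta=1-s^2-y^2-y'^2+2syy'\ge0$ is the Gram determinant of $v,\omega,\eta$.

As in \cite[Lemma 3.7]{GLWY}, the identities $\hat\E(y-y')^2=2\hat m$ and $\hat\E[(y-y')^2(1-s)]=2\hat m(1+\hat m)$ and the Cauchy--Schwarz inequality give
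\[
\hat\E\frac\Delta{1-s}=\hat\E\Big[1+s-2yy'-\frac{(y-y')^2}{1-s}\Big]\le1-\frac{2\hat m}{1+\hat m}=\frac{1-\hat m}{1+\hat m}.
\]
Now use $D\ge1$, $\E[e^t\mid\omega]=\beta$ and $\E[e^{2t}\mid\omega]\ge\beta$. After division by $b(1-\hat m)$ we obtain
\[
\frac{Nb}{1+\hat m}\ge N-4+(2n-N)\frac{\hat m}{1-\hat m}.
\]
Suppose $m\ge\frac12$, so that $\hat m\ge\frac1{2b}$. Then
\[
\frac{b}{1+\hat m}\le\frac{2b^2}{2b+1}\le\frac23b^{4/3}\le\frac23+\frac4{9(N-4)},\qquad
\frac{\hat m}{1-\hat m}\ge\frac1{2b-1}\ge\frac1{\beta_0^2}\ge\frac34 .
\]
Consequently
\[
\frac{5N}{12}+\frac{4N}{9(N-4)}+4\ge\frac{3n}2 .
\]
The left side is convex in $N$. It is less than $8$ at $N=7$, and at most $\frac{5n}6+4.63$ at $N=2n$. Both values are less than $\frac{3n}2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:angular}
Let $\varphi$ be a polynomial, nondecreasing on $[-1,1]$, with $\varphi(0)=0$. Put $A=\E[y\varphi(y)]$ and $\mathbf z=\E[\omega\varphi(y)]$. Then
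\[
\E[(1-y^2)\varphi'(y)]\ge\Big(n-1-\frac9N\Big)A-\frac{(N-3)^2}N\,Mv\cdot\mathbf z-2(N-3)\,\E y\;\E\varphi(y).
\]
\end{lemma}
\begin{proof}
Take $\xi=\varphi(y)(v-y\omega)$, so that $\dv\xi=(1-y^2)\varphi'(y)-(n-1)y\varphi(y)$. Set
\[
\Sigma=y\varphi(y)+y'\varphi(y'),\qquad\Pi=y\varphi(y')+y'\varphi(y).
\]
Then $(\xi+\xi')(D-s)=s\Sigma-\Pi$. Both $\Sigma$ and $\Sigma-\Pi$ are nonnegative, hence so is $D\Sigma-\Pi$. The inequality $1/z\ge2a-a^2z$ for $z>0$ gives
\[
\frac{s\Sigma-\Pi}{D-s}=\frac{D\Sigma-\Pi}{D-s}-\Sigma\ge-(1-aD)^2\Sigma-2a\Pi-a^2s\Pi+a^2D(\Pi+s\Sigma).
\]
By \eqref{eq:balance}, $\E'[D\eta]=0$, so the last term has expectation zero. By Proposition \ref{prop:decay}, the first term has expectation at least $-2(1-a)^2A$. Finally, $\E\Pi=2\,\E y\,\E\varphi$ and $\E[s\Pi]=2Mv\cdot\mathbf z$. The lemma follows from \eqref{eq:stein}.
\end{proof}

\begin{proposition}\label{prop:m}
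We have $m<m_0:=\frac3{3n-8}$. In particular, $\sqrt m\le0.481$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:angular} with $\varphi(y)=y$ and $Mv=mv$. By \eqref{eq:mean},
\[
m\,\big(n-\Xi(N,m)\big)\le1,\qquad\Xi(N,m):=\frac9N+\frac{(N-3)^2}Nm+2(N-3)\delta^2 .
\]
The function $\Xi$ is convex in $N$. At $N=7$ it is less than $\frac83$ for all $m\le\frac12$. At $N=2n$, we have $\frac{(2n-3)^2}{2n}m_0\le2$ because $4n\ge27$. Hence
\[
\Xi(2n,m_0)\le\frac9{14}+2+0.014<\frac83,\qquad\Xi\Big(2n,\frac12\Big)\le n-3+\frac{27}{4n}+0.014<n-2 .
\]
So the concave function $z\mapsto z(n-\Xi(N,z))$ exceeds $1$ at $z=m_0$ and at $z=\frac12$, and thus on $[m_0,\frac12]$. Lemma \ref{lem:half} now gives $m<m_0\le\frac3{13}$.
\end{proof}

\subsection{The logarithmic moment}
Let
\[
\Phi(y)=-\log(1-y)-y=\sum_{j\ge2}\frac{(1+y)^j-1-jy}{j2^j},\qquad T=\sup_{|v|=1}\E\,\Phi(y).
\]
All terms of the series are nonnegative on $[-1,1)$. As in \cite{GHLWXY}, we maximize each of them over $v$.

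\begin{proposition}\label{prop:T}
We have $\displaystyle T\le\frac{0.574}{n-3.9}+0.148\,\delta<0.2$.
\end{proposition}
\begin{proof}
Put
\[
\delta_1=0.481\,\delta,\qquad d=2(N-3)\delta_1\in[0.24,0.3],\qquad c=n-1-\frac9N-\frac{(N-3)^2}Nm_0,\qquad\theta=\frac{c-d}2 .
\]
Then $|\E y|\le\delta_1$ for every $v$. The quantity $n-1-c+d$ is convex in $N$. It is less than $2.2$ at $N=7$. At $N=2n$ it is less than $0.643+1.995+0.259$ if $n=7$, and less than $0.563+2+0.259$ if $n\ge8$. Hence
\begin{equation}\label{eq:theta}
2\theta\ge n-3.9\ge3.1 .
\end{equation}

Let $F_j(v)=\E[(1+y)^j-1-jy]$ and $f_j=2^{-j}\max_vF_j$, so that $f_1=0$ and $T\le\sum_{j\ge2}f_j/j$. Fix $j\ge2$, let $v$ maximize $F_j$, and take $\varphi=(1+y)^{j-1}-1$. Maximality gives $\mathbf z=Av$, so $Mv\cdot\mathbf z\le m_0A$. Moreover,
\begin{gather*}
A=F_j-F_{j-1},\qquad\E\varphi=F_{j-1}+(j-1)\E y,\\
\E[(1-y^2)\varphi']=(j-1)\big(2F_{j-1}-F_j+1+(j-2)\E y\big).
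\end{gather*}
Lemma \ref{lem:angular} therefore yields
\[
(c+j-1)f_j-(j-1+\theta+d)f_{j-1}\le(j-1)2^{-j}\big(1+(j-2)\delta_1+d\delta_1\big).
\]
Divide by $j+0.2$ and sum over $2\le j\le J$. On the left, the coefficient of $f_J$ is positive. For $j<J$, the coefficient of $f_j$ is
\[
\frac\theta{j+0.2}+\frac{\theta+d-1.2}{(j+0.2)(j+1.2)}\ge\frac\theta j .
\]
Here the inequality holds because $\theta+d-1.2\ge0.32\,\theta$, by \eqref{eq:theta}. On the right we use
\[
\sum_{j\ge2}\frac{j-1}{j+0.2}2^{-j}<0.287,\qquad\sum_{j\ge2}\frac{(j-1)(j-2)}j2^{-j}=2\log2-1<0.387 .
\]
In the first sum, the terms with $j\le8$ add up to less than $0.283$, and the rest to less than $2^{-8}$. Letting $J\to\infty$, we obtain
\[
\theta T\le0.287+(0.387+0.3\cdot0.287)\delta_1\le0.287+0.228\,\delta .
\]
The proposition follows from \eqref{eq:theta} and $\delta\le\frac1{13}$.
\end{proof}

\section{Radial symmetry for $0<\gamma\le1$}\label{sec:radial}
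We keep the assumptions of Section \ref{sec:apriori}. Since the radial solution is not explicit, we compare $p$ with its own angular average. Put
\[
\bar p(t)=\int p(t,\omega)\dd\sigma,\qquad g=\frac p{\bar p},\qquad h=\log g-\int\log g\dd\sigma .
\]
By Jensen's inequality, $\log g\le h$.

\subsection{A pointwise bound}
\begin{proposition}\label{prop:h}
We have $h\le1.9$ everywhere.
\end{proposition}
\begin{proof}
Fix $(t,\omega)$ and let $\ell=\sech t$. By \eqref{eq:p},
\begin{equation}\label{eq:h}
\frac hN=\E'\Big[\frac sD\Big]+\E'\Big[\Phi\Big(\frac sD\Big)\Big]-\E'\Big[\bar\Phi\Big(\frac1D\Big)\Big],
\qquad\bar\Phi(z):=\int\Phi(zs)\dd\sigma(\eta).
\end{equation}
By evenness in $t'$,
\[
\Lambda(\eta):=\E'\Big[\frac1D\,\Big|\,\eta\Big]=\E'\Big[\frac{\cosh t\cosh t'}{\cosh^2t+\cosh^2t'-1}\,\Big|\,\eta\Big].
\]
This formula gives $\Lambda\le\ell\beta$ for all $t$, and $\Lambda\le\ell$ when $\cosh^2t\le2$. Jensen's inequality gives $\Lambda\ge\ell/\beta$.

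We estimate the three terms of \eqref{eq:h} in turn. The ratio $\Lambda/\beta$ takes values in $[\ell\beta_0^{-2},\ell]$, and $\E'[\beta s]=0$. Subtracting the midpoint of this interval and using \eqref{eq:delta}, we get
\[
\E'[s/D]=\E'[\Lambda s]\le\frac\ell2(1-\beta_0^{-2})\beta_0\sqrt m\le0.962\,\delta\ell .
\]
Since $\Phi$ is convex and nonnegative with $\Phi(0)=0$, the second term is at most $\E'[\Lambda\Phi(s)]\le T\sup\Lambda$. For the third, \eqref{eq:beta} gives $\bar\Phi(z)\ge\sum_{j=1}^3\kappa_jz^{2j}$ with
\[
\kappa_1=\frac1{2n},\qquad\kappa_2=\frac3{4n(n+2)},\qquad\kappa_3=\frac5{2n(n+2)(n+4)} .
\]
Moreover, $\E'[D^{-2j}]\ge(\ell/\beta_0)^{2j}\ge\ell^{2j}\big(1-\frac j{N-3}\big)$. By Proposition \ref{prop:T}, we conclude that
\[
h\le\Theta(N,\ell)+\begin{cases}0,&\ell\ge2^{-1/2},\\ N(\beta_0-1)\ell T,&\ell<2^{-1/2},\end{cases}
\]
where
\[
\Theta(N,\ell)=\Big(\frac{0.574N}{n-3.9}+\frac{1.11N}{4N-15}\Big)\ell-\sum_{j=1}^3\kappa_j\Big(N-\frac{jN}{N-3}\Big)\ell^{2j}.
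\]
The function $\Theta$ is convex in $N$, and at the endpoints we have
\begin{align*}
\Theta(7,\ell)&\le1.894\,\ell&&(n\ge7),\\
\Theta(2n,\ell)&\le2.972\,\ell-0.909\,\ell^2-0.136\,\ell^4-0.036\,\ell^6&&(n=7),\\
\Theta(2n,\ell)&\le2.61\,\ell-0.92\,\ell^2&&(n\ge8).
\end{align*}
The three polynomials are increasing on $[0,1]$. They are less than $1.9$ at $\ell=1$, and less than $1.7$ at $\ell=2^{-1/2}$. For $\ell<2^{-1/2}$, the additional term is at most $\frac N{2(N-4)}\cdot0.708\cdot0.2<0.17$. Hence $h\le1.9$ in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radial}}
Let $\phi=g-1$, so that $p-\bar p=\bar p\phi$.

\begin{lemma}\label{lem:gap}
We have $\displaystyle N\iint G\,(\bar p\phi)(\bar p\phi)'\le\frac13\int\bar p\,\phi^2$.
\end{lemma}
\begin{proof}
The function $\phi$ has no component of degree zero. It suffices to prove the inequality for a single component $\psi(t)Y(\omega)$ of degree $k\ge1$. If $k\ge2$, then \eqref{eq:Gk} gives $0\le NG_k\le\frac N{n(n-1)}\le\frac13$, and the claim follows from the Cauchy--Schwarz inequality.

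Let $k=1$. Then $\psi$ is even, and $\int\bar p\psi\cosh t\dd t=0$ by \eqref{eq:balance}. By \eqref{eq:Gk}, $R=(n-1)G_1$ is a convex combination of the functions $\sech^j$, $j\ge1$. By \eqref{eq:beta}, the mean exponent is $(n-1)\int\frac{s^2}{1-s}\dd\sigma=\frac{n-1}{n-3}\le\frac32$. Thus $R$ is positive definite and $\sech^{3/2}\le R\le\sech$. Consider
\[
\tilde R(t,t')=\frac{R(t-t')+R(t+t')}2-\frac34\big(R(t')\cosh t+R(t)\cosh t'\big)+\frac9{16}\cosh t\cosh t' .
\]
This kernel is positive semidefinite. Indeed, it is the Gram kernel, with respect to $R$, of the measures with mass $\frac12$ at each of $\pm t$ and mass $-\frac34\cosh t$ at $0$. The two conditions on $\psi$ allow us to replace $R(t-t')$ by $\tilde R(t,t')$. Therefore
\[
\iint R(t-t')(\bar p\psi)(t)(\bar p\psi)(t')\dd t\dd t'\le\E\tilde R(t,t)\int\bar p\psi^2\dd t .
\]
Let $P=\cosh t$ and $S=\sinh^2t$. We have $\frac12(1+\sech2t)\le1-\frac S{2P^2}$ and $1-P^{-1/2}\le\frac12\log P\le\frac S{4P}$. Hence
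\[
\tilde R(t,t)\le\frac1{16}+S\Big(\frac9{16}+\frac3{8P}-\frac1{2P^2}\Big)\le\frac1{16}+\frac{81}{128}S .
\]
By Proposition \ref{prop:decay}, it remains to check that
\[
\frac N{16}+\frac{81N}{128(N-4)}\le\frac{n-1}3 .
\]
The left side is convex in $N$. It is less than $2$ at $N=7$, and less than $\frac n8+0.89$ at $N=2n$. Both values are at most $\frac{n-1}3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
By Proposition \ref{prop:h}, $g\le e^{1.9}$. The function $z\mapsto(z-1)/\log z$ is increasing and $e^{1.9}<6.69$, so
\[
\phi^2\le\frac{5.69}{1.9}\,\phi\log g\le2.995\,\phi\log g .
\]
Since $\phi$ has mean zero on each sphere, \eqref{eq:p} and Lemma \ref{lem:gap} give
\[
\int\bar p\,\phi\log g=N\iint G\,(\bar p\phi)(\bar p\phi)'\le\frac13\int\bar p\,\phi^2 .
\]
Thus $\int\bar p\phi^2\le\frac{2.995}3\int\bar p\phi^2$, which forces $\phi=0$. So $p$, and with it $u$, is radial. Uniqueness up to dilation is Theorem \ref{thm:A}(ii).
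\end{proof}

\end{document}
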